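\documentclass[onecolumn]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\HH}{\mathfrak H}
\newcommand{\RR}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Unimodular Quantum Cosmology with Self-Interacting Scalar Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact wave packets of unimodular quantum cosmology with a free scalar field display a bounce followed by a de Sitter expansion. We prove this behavior for any number of ordinary (non-phantom) scalar fields with a general non-negative potential, for every self-adjoint extension of the Hamiltonian and every normalizable state of positive energy. The positive spectrum is absolutely continuous, the bounce is a unitary scattering process, and the asymptotic expansion rate obeys the Friedmann equation in distribution. The fields evolve non-trivially: for a confining potential with non-degenerate critical points, they settle at local minima with probability one. The unimodular Brans-Dicke model in the Jordan frame is also solved for $\omega>-5/6$. There the de Sitter phase is replaced by a power law with a running gravitational coupling.
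\end{abstract}

\section{Introduction}

The Hamiltonian of General Relativity is a constraint, so its canonical quantization gives a wave equation without time. Unimodular Gravity (UG) fixes the determinant of the metric. The cosmological constant then becomes a conserved energy, and in minisuperspace the wave function obeys a Schr\"odinger equation in the conjugate time \cite{unruh}. The classical singularity is reached in a finite amount of this time, and unitarity requires the choice of a self-adjoint extension \cite{dls}.

In Ref.~\cite{source}, Fabris, Guimar\~aes, Pinto Neto and Daouda considered the flat model with a scalar field. For a vanishing potential and particular wave packets, they found a bounce with de Sitter asymptotics and a constant expectation value of the field. They argued that positivity of the energy allows a non-trivial scalar dynamics only for a phantom field. They left unsolved the Brans-Dicke equation with the unimodular condition imposed in the Jordan frame.

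The ordinary massless field has been solved in Refs.~\cite{riahi1,gt,gm}, by separation of variables. For a general potential, late-time Ehrenfest relations were derived in Ref.~\cite{riahi2}, assuming that suitable wave packets exist and decay at the boundary. More recently, potentials have been treated with the field held constant \cite{gielen}, or through effective loop equations \cite{gn}. We know of no earlier determination of the asymptotics of general states in the presence of a potential. There are three obstacles. The variables do not separate. The kinetic term is indefinite, so the energy does not bound the momenta. Finally, the boundary condition at the singularity may mix all values of the field.

The present paper solves this problem for all states of positive energy. The result is a quantum counterpart of the classical late-time theorems of Refs.~\cite{wald,rendall}. Mathematically, the closest work concerns Schr\"odinger operators with potentials independent of the radius \cite{herbst,hmv,hs}, whose definite kinetic term corresponds to the phantom sign. From that work we take the idea that states concentrate at critical points. From Herbst and Skibsted \cite{hs} we also take the strategy of excluding unstable critical points through the uncertainty principle. The main new step is a flux and duality argument that reduces every positive-energy state of the indefinite problem, whatever the extension, to waves for which such estimates can be proved.

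Section 2 presents the model and the results. In section 3 the stationary solutions are split into expanding and contracting parts. Section 4 follows the scalar fields at large volume, and section 5 treats wave packets. Self-adjoint extensions are discussed in section 6, which completes the proofs. Section 7 is devoted to the Brans-Dicke theory, and section 8 contains the conclusions.

\section{Unimodular gravity with scalar fields}

Take a flat FLRW metric with $Na^3=1$, units $16\pi G=1$, and $n\ge1$ ordinary scalar fields. With $r=\sqrt{8/3}\,a^3$ and $\theta=\sqrt{3/4}\,\phi\in\RR^n$, the Lagrangian is
\begin{equation}\label{lag}
{\cal L}=-6a^4\dot a^2+\tfrac12a^6\dot\phi^2-V=-\tfrac14(\dot r^2-r^2\dot\theta^2)-V(\theta).
\end{equation}
We keep the factor ordering of Refs.~\cite{unruh,source} and absorb a factor $\sqrt r$ in the wave function. The Hilbert space is then $\HH=L^2((0,\infty)\times\RR^n,dr\,d\theta)$, and
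\begin{equation}\label{schr}
-i\partial_t\Psi=K_0\Psi,\qquad K_0=-\partial_r^2-\kappa-V,\qquad \kappa=r^{-2}\left(-\Delta_\theta+\tfrac14\right).
\end{equation}
The potential is assumed to be smooth, with
\begin{equation}\label{hyp}
V\ge0,\qquad |\partial^\alpha V|\le C_\alpha(1+V)\quad\mbox{for every multi-index }\alpha .
\end{equation}
For one field this includes all non-negative polynomials, as well as exponential, cosine and Starobinsky potentials. A different lower bound on $V$ only shifts the energy.

The operator $K_0$, defined on $C_c^\infty$, is real and symmetric, so it has self-adjoint extensions. Let $K$ be any of them, and set $\Psi(t)=e^{iKt}\Psi$. As in Ref.~\cite{source}, stationary states behave as $e^{iEt}$, and $E$ is called the energy. Let $\HH_+$ be the spectral subspace of $K$ for $E>0$.

In unimodular time, de Sitter space with Hubble rate $H$ is given by $a^3=3H|t|$. We therefore introduce the observable
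\begin{equation}\label{hub}
H=\frac{a^3}{3|t|},\qquad 6H^2=\frac{r^2}{4t^2}.
\end{equation}
All probabilities refer to $|\Psi(t)|^2dr\,d\theta$.

\medskip\noindent{\bf Theorem 1.} {\it Assume (\ref{hyp}), and let $K$ be any self-adjoint extension of $K_0$.

(i) The amplitudes (\ref{amp}) of the expanding and contracting waves define unitary maps ${\cal F}_\pm:\HH_+\to L^2((0,\infty)\times\RR^n,dE\,d\theta)$, which turn $K$ into multiplication by $E$. Thus the positive spectrum is purely absolutely continuous, and the bounce operator ${\cal F}_+{\cal F}_-^{-1}$ is unitary.

(ii) Let $\Psi\in\HH_+$ be normalized. As $t\to\pm\infty$, the joint distribution of $(6H^2-V,\,V)$ converges weakly to a probability measure on $(0,\infty)\times[0,\infty)$, whose first marginal is the energy distribution of $\Psi$. Moreover, $\nabla V(\theta)\to0$ in probability.}
\medskip

In particular, $H$ has a finite and strictly positive limit in distribution. Every state arrives from a de Sitter contraction and leaves in a de Sitter expansion, with $6H^2=E+V$.

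\medskip\noindent{\bf Theorem 2.} {\it In the same setting, let $\theta_*$ be an isolated critical point of $V$. The probability of finding $\theta$ in a small ball around $\theta_*$ has limits $p_\pm(\theta_*)$ as $t\to\pm\infty$, independent of the ball.

(i) If $\theta_*$ is non-degenerate and is not a local minimum, then $p_\pm(\theta_*)=0$ for every state in $\HH_+$.

(ii) If $\theta_*$ is a local minimum, global or not, then $\HH_+$ contains states with $p_+(\theta_*)$ arbitrarily close to one.

(iii) Suppose that $V\to\infty$ as $|\theta|\to\infty$, or that $\theta\cdot\nabla V\ge0$ outside a ball. Then $\theta$ remains bounded in probability. If, in addition, all critical points are non-degenerate, its distribution converges to $\sum p_\pm(\theta_*)\delta_{\theta_*}$, where the sum runs over the local minima and $\sum p_\pm(\theta_*)=1$.}
\medskip

Complex conjugation reverses time and maps self-adjoint extensions to self-adjoint extensions. It is therefore enough to treat $t\to+\infty$.

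\section{Solutions of the wave equation}

Fix a bounded open interval $I$ with $\bar I\subset(0,\infty)$. For $E\in I$, the stationary equation is
\begin{equation}\label{stat}
\Box\psi\equiv\psi''+A\psi=0,\qquad A=\kappa+U,\qquad U=V+E,
\end{equation}
where a prime means $\partial_r$. The operator $A\ge E$ is essentially self-adjoint on $C_c^\infty(\RR^n)$, and we put $\Omega=A^{1/2}$. The norms of $L^2(d\theta)$ and $L^2(dE\,d\theta)$ are written $\|\cdot\|$ and $\|\cdot\|_2$. Operator estimates are in norm, uniformly for $E\in I$ and $r\ge1$.

Equation (\ref{stat}) is a wave equation with $r$ as time and propagation speed $1/r$. A solution $\psi(E,r,\theta)$ is called {\it regular} if its Cauchy data at one value of $r$, and hence at all values, belong to $C_c^\infty(I\times\RR^n)$. No condition is imposed at $r=0$. Since $A'=-2\kappa/r\le0$, regular solutions satisfy
\begin{equation}\label{en}
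\left(\|\psi'\|^2+\|\Omega\psi\|^2\right)'\le0,\qquad
\left(\|\psi\|^2+\|\Omega^{-1}\psi'\|^2\right)'\ge0 .
\end{equation}

By (\ref{hyp}), $|\nabla U|\le CU$. Hence, for $f\in C_c^\infty$,
\[
\mathrm{Re}\la Uf,\kappa f\ra\ge r^{-2}\int\left(U|\nabla f|^2-|\nabla U||f||\nabla f|\right)d\theta\ge-C\la f,Uf\ra ,
\]
which gives $\|\kappa f\|+\|Uf\|\le C\|Af\|$. Thus the domain of $A$ is independent of $r$, and $P=A^{-1}\kappa$ is bounded. An integration by parts in $[A,\kappa]=[V,\kappa]$ also gives
\begin{equation}\label{com}
|\la f,[A,\kappa]g\ra|\le Cr^{-1}\left(\|\Omega f\|\|Ag\|+\|Af\|\|\Omega g\|\right).
\end{equation}

We now make an operator version of the WKB substitution:
\begin{equation}\label{xy}
x=\Omega^{1/2}\psi,\qquad y=\Omega^{-1/2}\psi'-\frac1{2r}P\Omega^{-1}x,\qquad v_\pm=\frac{x\pm iy}{\sqrt2}.
\end{equation}

\noindent{\bf Lemma 1.} {\it For regular solutions,
\begin{equation}\label{dec}
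v_\pm'=\mp i\Omega v_\pm+{\cal R}_\pm(v_+,v_-),
\end{equation}
where the linear operators ${\cal R}_\pm$ and $\partial_E{\cal R}_\pm$ are $O(r^{-2})$.}

\medskip\noindent{\it Proof.} Let $R=(A+\lambda)^{-1}$. For $0<\alpha<1$ we have $A^{-\alpha}=\pi^{-1}\sin(\pi\alpha)\int_0^\infty\lambda^{-\alpha}R\,d\lambda$, and
\[
R'=\frac2rR\kappa R=\frac2r\left(R^2\kappa+R^2[A,\kappa]R\right).
\]
By (\ref{com}), $\|A^\alpha R^2[A,\kappa]R\|\le Cr^{-1}(1+\lambda)^{\alpha-3/2}$ and $\|\Omega^{-1}[\kappa,R]\|\le Cr^{-1}(1+\lambda)^{-1}$. Integration in $\lambda$ yields
\begin{equation}\label{der}
A^\alpha(A^{-\alpha})'=\frac{2\alpha}rP+O(r^{-2}),\qquad \Omega P\Omega^{-1}=P+O(r^{-1}).
\end{equation}
Since $\Omega P\Omega^{-1}=\Omega^{-1}\kappa\Omega^{-1}$ is self-adjoint, also $P^*=P+O(r^{-1})$. Put $y_0=\Omega^{-1/2}\psi'$. The case $\alpha=1/4$ and its adjoint give
\[
x'=\Omega y_0-\frac1{2r}Px+O(r^{-2})x,\qquad y_0'=-\Omega x+\frac1{2r}P^*y_0+O(r^{-2})y_0 .
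\]
Moreover $P'=2(P^2-P)/r$, so $(r^{-1}P\Omega^{-1})'=O(r^{-2})$. It follows that $x'=\Omega y$ and $y'=-\Omega x$, up to operators $O(r^{-2})$ acting on $(x,y)$. This is (\ref{dec}). Since $\kappa$ and $[A,\kappa]$ do not depend on $E$, differentiating the remainders in $E$ only inserts bounded factors $R$ or $A^{-1}$.\done

Define $\|\psi\|_*^2=\|\Omega^{1/2}\psi\|_2^2+\|\Omega^{-1/2}\psi'\|_2^2$, evaluated at $r=1$. The triangular map $(x,y_0)\mapsto(x,y)$ and its inverse are uniformly bounded. Lemma 1 and Gronwall's inequality therefore give
\begin{equation}\label{norm}
C^{-1}\|\psi\|_*^2\le\|v_+(r)\|_2^2+\|v_-(r)\|_2^2\le C\|\psi\|_*^2\qquad(r\ge1).
\end{equation}
The second inequality in (\ref{en}) controls $r<1$, so
\begin{equation}\label{sup}
\sup_{r>0}\|\psi(r)\|_2\le C\|\psi\|_* .
\end{equation}
The completion of the regular solutions in $\|\cdot\|_*$ thus consists of distributional solutions of (\ref{stat}). We call them solutions of {\it finite norm}. For a regular solution, the first inequality in (\ref{en}) gives in addition
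\begin{equation}\label{tight}
\sup_{E\in I,\ r\ge1}\|\Omega^{1/2}v_\pm\|<\infty .
\end{equation}

By (\ref{der}) with $\alpha=1/2$, $\Omega(r)$ is continuously differentiable on a fixed domain. The equations $u'=\mp i\Omega u$ therefore have unitary propagators $W_\pm(r)$ with $W_\pm(1)=1$ (Ref.~\cite{rs}, section X.12). By Lemma 1, the amplitudes
\begin{equation}\label{amp}
u_\pm=\lim_{r\to\infty}W_\pm(r)^{-1}v_\pm(r)
\end{equation}
exist for all solutions of finite norm, and the error at finite $r$ is $O(r^{-1})\|\psi\|_*$. The amplitudes $u_+$ of regular solutions are dense in $L^2(I\times\RR^n)$. Indeed, the data $v_+(r_0)=W_+(r_0)u$, $v_-(r_0)=0$ give $u_+=u+O(r_0^{-1})$, and they can be approximated by regular data.

\section{The scalar fields at large volume}

\subsection{Damping}

Take a regular solution, fix $E$, and write $v=v_+$. The statements about $v_+$ also apply to $\bar v_-$, which is the $v_+$ of $\bar\psi$. The inverse volume plays the role of Planck's constant. Put
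\[
h=1/r,\qquad s=\ln r,\qquad q(\theta,\xi)=\xi^2+V(\theta)+E .
\]
Let ${\cal S}$ be the class of smooth functions $b(\theta,\xi)$ that are bounded with all their derivatives and supported in a sublevel set of $q$. Let $\Op(b)$ be the Weyl quantization with $\xi=-ih\nabla$, with its kernel smoothly and symmetrically cut off to $|\theta-\theta'|<1$. The cutoff changes the operator by $O(h^\infty)$. By (\ref{hyp}), it ensures that $\Op(b)$ only involves a region where $V$ and its derivatives are bounded.

We use the following standard facts about symbols with bounded derivatives (Ref.~\cite{zworski}, chapter 4). Products satisfy $\Op(b)\Op(c)=\Op(bc)+O(h)$, and are $O(h^\infty)$ if the supports are a positive distance apart. Commutators satisfy $\frac ih[\Op(b),\Op(c)]=\Op(\{b,c\})+O(h)$, where $\{b,c\}=\partial_\xi b\cdot\partial_\theta c-\partial_\theta b\cdot\partial_\xi c$, and $k$-fold commutators are $O(h^k)$. If $b\ge0$, then $\Op(b)\ge-Ch$ (the sharp G\aa rding inequality).

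For $b\in{\cal S}$, applying $A+\lambda$ to $\Op(b/(q+\lambda))$ shows that
\[
R\,\Op(b)=\Op\big(b/(q+\lambda)\big)+O\big(h(1+\lambda)^{-2}\big).
\]
Hence $A^{-\alpha}\Op(b)=\Op(q^{-\alpha}b)+O(h)$ for $0<\alpha<1$. Define the Heisenberg derivative $DB=r(B'+i[\Omega,B])$. Using $[\Omega,B]=\pi^{-1}\int_0^\infty\lambda^{1/2}R[A,B]R\,d\lambda$ and $r\partial_r\Op(b)=-\Op(\xi\cdot\partial_\xi b)$, we obtain
\begin{equation}\label{X}
D\,\Op(b)=\Op(Xb)+O(h),\qquad
X=\frac{\xi}{\sqrt q}\cdot\partial_\theta-\Big(\frac{\nabla V}{2\sqrt q}+\xi\Big)\cdot\partial_\xi .
\end{equation}
The vector field $X$ is the classical motion with Hubble friction, and $Xq=-2\xi^2$. By Lemma 1,
\begin{equation}\label{heis}
\frac d{ds}\la v,Bv\ra=\la v,(DB)v\ra+O(h)\,\|B\|\left(\|v_+\|^2+\|v_-\|^2\right).
\end{equation}
Errors of order $h=e^{-s}$ are integrable in $s$. We abbreviate $\la b\ra=\la v,\Op(b)v\ra$ and $Q=\xi^2+|\nabla V|^2$.

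\medskip\noindent{\bf Lemma 2.} {\it If $b\in{\cal S}$ and $|b|\le CQ$, then $\la b\ra$ is integrable in $s$ and tends to zero. Moreover, for $0<\alpha<1$ and every $c\in{\cal S}$,}
\begin{equation}\label{cool}
Pv\to0,\qquad(A^{-\alpha}-U^{-\alpha})v\to0,\qquad\big(\Op(c)-c(\theta,0)\big)v\to0 .
\end{equation}

\noindent{\it Proof.} Let $f\ge0$ be smooth and vanish for large arguments. If $f$ is non-increasing, then $Xf(q)=2|f'(q)|\xi^2$. Since $\la f(q)\ra$ is bounded, (\ref{heis}) and the G\aa rding inequality show that $\la b\ra$ is integrable whenever $|b|\le C\xi^2$. Next, for any such $f$, monotone or not, and a function $\chi(\theta)$, a direct computation gives
\begin{equation}\label{bchi}
b_\chi=f(q-E)\Big(\chi+\frac{\xi\cdot\nabla\chi}{\sqrt q}\Big),\qquad
Xb_\chi=-\frac{f(q-E)}{2q}\nabla V\cdot\nabla\chi+O(\xi^2).
\end{equation}
The choice $\chi=V$ extends the integrability to $|b|\le CQ$. Since $d\la b\ra/ds$ is bounded, $\la b\ra\to0$.

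Now let $F_L=\Op(f(q))$, with $0\le f\le1$ and $f=1$ on $[0,L]$. Choose a smooth, eventually constant function $g$ with $\min(z,L)\le g(z)\le z$ for $z\ge0$. Then $L(1-f(q))^2\le g(\xi^2)+g(V)+E$, and the Weyl quantization of the right side is at most $A$. Hence
\[
\|(1-F_L)u\|^2\le L^{-1}\|\Omega u\|^2+C_Lh\|u\|^2 .
\]
Split $v$ spectrally at $\Omega=L^{1/2}$ and use (\ref{tight}). This gives $\limsup\|(1-F_L)v\|\le CL^{-1/4}$. The operators in (\ref{cool}) are uniformly bounded, so it suffices to apply them to $F_Lv$. Each result is a bounded operator applied to $\Op(c_1)v$, plus $O(h)$, with $c_1\in{\cal S}$ and $|c_1|\le C|\xi|$. Finally, $\|\Op(c_1)v\|^2=\la|c_1|^2\ra+O(h)\to0$.\done

Call a smooth function $0\le\chi(\theta)\le1$ a {\it weight} if, on each sublevel set of $V$, its derivatives are bounded and $\nabla V\cdot\nabla\chi\le C|\nabla V|^2$. We need four examples:
\begin{itemize}
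\item $\chi=1$;
\item $\chi_\nabla=|\nabla V|^2/(1+|\nabla V|^2)$;
\item $\chi_*\in C_c^\infty$, equal to one near an isolated critical point $\theta_*$, with no other critical point in its support;
\item if $\theta\cdot\nabla V\ge0$ outside a ball, $\chi_L=\chi_1(\theta/L)$ for large $L$, where $\chi_1\in C_c^\infty$ is radial, non-increasing and equal to one on the unit ball.
\end{itemize}
For a weight, (\ref{bchi}) gives $Xb_\chi\ge-CQ$. By Lemma 2, the bounded function $\la b_\chi\ra$ is non-decreasing up to an integrable error, so it converges. By (\ref{cool}), $\la v,\chi f(V)v\ra$ has the same limit. No mass escapes to $V=\infty$, because $U^{1/2}\le\Omega$ and (\ref{tight}) holds.

Integrating in $E$, we conclude that the image of $\chi|v_+|^2dE\,d\theta$ under $(E,\theta)\mapsto(E,\rho=V(\theta))$ converges weakly as $r\to\infty$. Call the limit $m^\chi$ and its total mass $|m^\chi|$. By (\ref{norm}), these images depend continuously on $\psi$ in total variation, uniformly in $r$ and $\chi$. Hence $m^\chi$ exists for every solution of finite norm. The $E$-marginal of $m^1$ is $\|u_+(E)\|^2dE$. By Lemma 2, $m^{\chi_\nabla}=0$, and $m^{\chi_*}$ does not depend on the choice of $\chi_*$.

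\subsection{Selection of the minima}

\noindent{\bf Lemma 3.} {\it (a) If $\theta_*$ is non-degenerate and is not a local minimum, then $m^{\chi_*}=0$.

(b) If $\theta_*$ is a local minimum, there are regular solutions with $|m^{\chi_*}|/|m^1|$ arbitrarily close to one.

(c) If $\theta\cdot\nabla V\ge0$ outside a ball, then $|m^{\chi_L}|\to|m^1|$ as $L\to\infty$.}

\medskip\noindent{\it Proof.} By continuity and dominated convergence, it suffices to prove (a) and (c) for regular solutions at fixed $E$.

(a) We show that the part of $v$ near $z_*=(\theta_*,0)$ would have to occupy a cell of area $o(h)$ in a pair of conjugate variables.

{\it Coordinates.} Each eigenvalue $k$ of the Hessian of $V$ gives a plane, invariant under the linearization of $X$ at $z_*$, with exponents solving $\lambda^2+\lambda+k/(2U(\theta_*))=0$. For $k>0$ both have negative real part. For $k<0$ one is positive and one is negative. By the stable manifold theorem there are smooth coordinates $(\gamma,\sigma)$ centered at $z_*$, in which the stable manifold is $\gamma=0$ and the unstable manifold is $\sigma=0$. We may take $d\gamma_1$ and $d\sigma_1$ at $z_*$ to be the two left eigenvectors in a plane with $k<0$. Then $\{\gamma_1,\sigma_1\}(z_*)\ne0$.

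Let $\zeta$ stand for $\gamma$ (upper signs below) or $\sigma$ (lower signs). The set $\zeta=0$ is invariant, so $X\zeta=M\zeta$ with a smooth matrix $M$. With suitable bases in the planes with $k>0$, we have $\pm(M+M^T)\ge3\mu$ near $z_*$, for some $0<\mu\le1/2$. Extend $\zeta$ with compact support, and extend $M$ to be constant at infinity, keeping this inequality. Then $X\zeta=M\zeta+e$, where $e$ has compact support and vanishes on a ball ${\cal B}$ around $z_*$. We take ${\cal B}$ to contain no other zero of $Q$.

Choose $\varphi\in C_c^\infty({\cal B})$, with $0\le\varphi\le1$ and $\varphi=1$ near $z_*$, and put $w=\Op(\varphi)v$. By Lemma 2,
\begin{equation}\label{loc}
\Op(b)w=b(z_*)w+o(1)\qquad(b\in{\cal S}),
\end{equation}
and $\|w\|^2$ tends to $p=\lim\la v,\chi_*v\ra$. We must show that $p=0$.

{\it Monotonicity.} Put $\delta=\mu/4$, $Z_i=\Op(\zeta_i)$, and
\[
G=\Big(1+\eta^{-2}\sum_iZ_i^2\Big)^{-1},\qquad\eta(s)=\eta_0e^{\pm\mu s},
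\]
on any interval where $h^{1-\delta}\le\eta\le1$. We have $\|Z_iG^{1/2}\|\le\eta$. The resolvent identity and the Leibniz rule then show that the $k$-fold commutator of $G$ with a fixed $\Op(b)$ is $O((h/\eta)^k)=O(h^{k\delta})$. Take $b\in C_c^\infty({\cal B})$ equal to one near the support of $\varphi$. Between $\Op(e_i)$ and $\Op(\varphi)$, any bounded operator $Y$ can be replaced by $[Y,\Op(b)]$, up to $O(h^\infty)$. Iteration gives $\Op(e_i)G\,\Op(\varphi)=O(h^\infty)$. By (\ref{X}),
\begin{align*}
-DG={}&\eta^{-2}\sum_{i,j}GZ_i\,\Op(M_{ij}+M_{ji}\mp2\mu\delta_{ij})\,Z_jG\\
&+2\eta^{-2}\,\mathrm{Re}\sum_iGZ_i\big(\Op(e_i)+O(h)\big)G .
\end{align*}
For small $h$ the first sum has the sign $\pm$. The expectation of the second in $w$ is $O(h/\eta)+O(h^\infty)=O(h^\delta)$.

The derivative of the cutoff contributes $2\,\mathrm{Re}\la\Op(X\varphi)v,Gw\ra+O(h)$. Take $\varphi_1\in C_c^\infty({\cal B}\setminus\{z_*\})$, real and equal to one on the support of $X\varphi$. Insert $\Op(\varphi_1)$ on both sides of $\Op(X\varphi)$, and commute one factor through $G\,\Op(\varphi)$. Altogether,
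\begin{equation}\label{mono}
\pm\frac d{ds}\la w,Gw\ra\le Ch^\delta+C\|\Op(\varphi_1)v\|^2 .
\end{equation}
The right side does not depend on $\eta_0$, and it is integrable by Lemma 2.

{\it Uncertainty principle.} Let $s_0\to\infty$. For $\gamma$, start at $s_0$ with $\eta=h^{1-\delta}$ and integrate (\ref{mono}) until $\eta=1$. For $\sigma$, start at $s_0/2$ with $\eta=1$ and integrate up to $s_0$, where $\eta=h^{2\delta}$. At the end with $\eta=1$, (\ref{loc}) gives $\la w,(1-G)w\ra\le\sum\|Z_iw\|^2\to0$. In both cases it follows that $\la w,(1-G)w\ra\to0$ at $s_0$.

Thus, at $s_0$, the vectors $w_1=G_\gamma w$ and $w_2=G_\sigma w$ both equal $w+o(1)$. With $\Gamma=\Op(\gamma_1)$ and $\Sigma=\Op(\sigma_1)$, they obey
\[
\|\Gamma w_1\|=O(h^{1-\delta}),\qquad\|\Sigma w_2\|=O(h^{2\delta}).
\]
Put $\ell=h^{1-3\delta/2}$ and $J=e^{i\ell\Sigma/h}$. The second bound gives $Jw=w+o(1)$. The first gives $\la w_1,[\Gamma,J]w_1\ra=o(\ell)$. On the other hand, Taylor's formula gives $J^{-1}\Gamma J=\Gamma+\ell\,\Op(\{\gamma_1,\sigma_1\})+o(\ell)$. With (\ref{loc}),
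\[
\la w_1,[\Gamma,J]w_1\ra=\ell\,\big(\{\gamma_1,\sigma_1\}(z_*)\,p+o(1)\big).
\]
Hence $p=0$.

(b) An isolated critical point that is a local minimum is a strict one. We can therefore choose $\chi_*$ and $\varepsilon>0$ with $V\ge V(\theta_*)+2\varepsilon$ on the support of $\nabla\chi_*$. Let $f$ be non-increasing, equal to one below $V(\theta_*)+\varepsilon$ and to zero above $V(\theta_*)+2\varepsilon$. Then $b=\chi_*f(q-E)$ satisfies $Xb\ge0$.

At $r_0$, prescribe $\psi'=0$ and $\psi=\psi_0$, where $\psi_0\ne0$ is a fixed test function supported where $b(\theta,0)=1$. As $r_0\to\infty$, we have $v_+(r_0)\to2^{-1/2}U^{1/4}\psi_0$, and $\Op(b)\to b(\theta,0)$ strongly. So $\|v\|^2-\la b\ra$ is $o(1)$ at $r_0$. By (\ref{heis}) it increases afterwards by at most $O(r_0^{-1})$, while $\|v\|^2$ changes by $O(r_0^{-1})$. Integration in $E$ proves (b).

(c) By (\ref{bchi}), $X(b_1-b_{\chi_L})\le C\xi^2$, where $b_1$ corresponds to $\chi=1$. The constant and all symbol bounds are uniform for large $L$. The increase of $\la b_1-b_{\chi_L}\ra$ after a time $s_0$ is therefore at most $o(1)$ as $s_0\to\infty$, uniformly in $L$. At fixed $s_0$ this expectation tends to zero as $L\to\infty$. Hence $\lim_{L\to\infty}\lim_{s\to\infty}\la v,(1-\chi_L)f(V)v\ra=0$ for every $f$, and (\ref{tight}) removes the factor $f$.\done

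\section{Wave packets}

To a solution $\psi$ we associate the wave packet
\begin{equation}\label{packet}
\Phi(t)=\frac1{\sqrt{2\pi}}\int_Ie^{iEt}\psi(E)\,dE .
\end{equation}

\noindent{\bf Lemma 4.} {\it For every solution of finite norm,
\begin{equation}\label{mass}
\sup_t\|\Phi(t)\|_\HH\le C\|\psi\|_*,\qquad\lim_{t\to\infty}\|\Phi(t)\|_\HH=\|u_+\|_2 .
\end{equation}
For every weight $\chi$, the image of $\chi|\Phi(t)|^2dr\,d\theta$ under $(6H^2-V,\,V)$ converges weakly to $m^\chi$ as $t\to\infty$.}

\medskip\noindent{\it Proof.} We take $\psi$ regular. The first bound then extends all the statements by density.

{\it The uniform bound.} On any bounded interval of $r$, (\ref{sup}) bounds the norm of $\Phi(t)$ by $C\|\psi\|_*$, and this norm tends to zero by the Riemann-Lebesgue lemma. For large $r$ we use the current $j=-2\,\mathrm{Im}\la\Phi,\Phi'\ra$. The continuity equation gives
\begin{equation}\label{flux}
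\int_1^{r_1}\|\Phi(t,r)\|^2dr=\int_t^\infty\big[j(t',r_1)-j(t',1)\big]dt' .
\end{equation}
Let $\Omega_0$ be $\Omega$ at one fixed energy in $I$. Its powers are uniformly comparable with those of $\Omega$. Plancherel's theorem and (\ref{norm}) give, for all $r\ge1$,
\[
\int|j(t,r)|\,dt\le2\|\Omega_0^{1/2}\psi\|_2\|\Omega_0^{-1/2}\psi'\|_2\le C\|\psi\|_*^2 .
\]
Letting $r_1\to\infty$ in (\ref{flux}) proves the bound.

{\it The time of arrival.} Identify $L^2(dE\,d\theta)$ with $L^2(dt\,d\theta)$ through (\ref{packet}), and put
\[
\tau=\frac tr=\frac ir\partial_E,\qquad\beta=\frac1{2\sqrt{E+V}} .
\]
Differentiate (\ref{dec}) in $E$, using $\partial_E\Omega=\frac12\Omega^{-1}$. Gronwall's inequality gives $\|\partial_Ev_\pm\|_2=O(r)$. By (\ref{der}), the vector $d=i\partial_Ev_+-\frac r2\Omega^{-1}v_+$ then obeys
\[
d'=-i\Omega d-\tfrac12\Omega^{-1}Pv_++O(r^{-1}).
\]
By (\ref{cool}) and dominated convergence, $\|d\|_2=o(r)$. Treating $v_-$ by conjugation and using (\ref{cool}) again, we find as $r\to\infty$
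\[
(\tau\mp\beta)v_\pm\to0,\qquad\psi=\beta^{1/2}(v_++v_-)+o(1).
\]
The commutators of $\tau$ with $\beta^{1/2}$ and $e^{i\lambda\beta}$ are $O(r^{-1})$. Duhamel's formula thus gives $(e^{i\lambda\tau}-e^{\pm i\lambda\beta})w_\pm\to0$ for $w_\pm=v_\pm$ and for $w_\pm=\beta^{1/2}v_\pm$. By Fourier inversion,
\begin{equation}\label{arr}
F(\tau)w_\pm-F(\pm\beta)w_\pm\to0\qquad(F\in C_c^\infty(\RR)).
\end{equation}
The function $\beta$ is bounded, and it is small only where $V$ is large. By (\ref{tight}) and (\ref{arr}), up to an arbitrarily small error, $w_+$ and $w_-$ are asymptotically supported in compact subsets of $\tau>0$ and $\tau<0$ respectively. In particular $\la v_+,v_-\ra_2\to0$.

{\it The total probability.} At fixed $t$, the part of $\psi(r)$ with $\tau>t/r$ is therefore $(2\Omega)^{-1/2}v_++o(1)$. Also $\|\psi'\|_2$ is bounded by (\ref{en}), and $\Omega^{-1/2}\psi'=-i(v_+-v_-)/\sqrt2+o(1)$. Hence
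\[
\int_t^\infty j(t',r)\,dt'=\mathrm{Re}\la v_+,v_+-v_-\ra_2+o(1)\to\|u_+\|_2^2 .
\]
Let $r_1\to\infty$ and then $t\to\infty$ in (\ref{flux}). This proves the limit in (\ref{mass}).

{\it The limiting distribution.} Take $F\in C_c^\infty(0,\infty)$ and $f\in C_c^\infty(\RR)$, and set
\[
{\cal M}(t)=\int F(t/r)\,\chi f(V)\,|\Phi(t)|^2dr\,d\theta .
\]
For $k\in C_c^\infty(0,\infty)$ with $\int k=1$, the substitution $r=\nu T$ gives
\[
\frac1T\int k(t/T){\cal M}(t)\,dt=\int d\nu\,\big\la\psi,k(\nu\tau)F(\tau)\chi f(V)\psi\big\ra_2\Big|_{r=\nu T}.
\]
Here $\nu$ ranges over a compact subset of $(0,\infty)$ and the integrand is bounded. By (\ref{arr}), as $T\to\infty$ the integrand tends to $\int\beta k(\nu\beta)F(\beta)f(\rho)\,dm^\chi$, with $\beta=1/(2\sqrt{E+\rho})$. The time average therefore tends to $\int F(\beta)f(\rho)\,dm^\chi$.

To remove the average, use the continuity equation in $(r,\theta)$:
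\[
\Big|\frac{d{\cal M}}{dt}\Big|\le\frac Ct\|\Phi(t)\|_\HH\Big(\int_{t/C}^{Ct}\big(\|\Phi\|^2+\|\Phi'\|^2+\|\kappa^{1/2}\Phi\|^2\big)dr\Big)^{1/2}.
\]
By (\ref{en}) and Plancherel's theorem, the time integral of the last integrand is bounded uniformly in $r\ge1$. The Cauchy-Schwarz inequality then bounds the variation of ${\cal M}$ on $[T,(1+\varepsilon)T]$ by $C\sqrt\varepsilon$, for $\varepsilon\le1$ and large $T$. Taking $k\ge0$ supported in $[1,1+\varepsilon]$, and then $\varepsilon\to0$, shows that ${\cal M}(t)$ itself has the same limit.

For $\chi=1$ the limiting measure has mass $\|u_+\|_2^2$. By (\ref{mass}) no probability is lost, so the convergence is weak for all weights. Finally, by (\ref{hub}), $t/r=\beta$ means $6H^2-V=E$.\done

\section{Self-adjointness and positivity of the energy}

So far no boundary condition has been used. We now show that, for every extension $K$, the packets (\ref{packet}) exhaust the states of positive energy.

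Let $\vartheta(r)$ be smooth, equal to zero for $r\le1$ and to one for $r\ge2$. For a regular $\psi$, let $Y(t)$ be the transform (\ref{packet}) of the test function $\Box(\vartheta\psi)=2\vartheta'\psi'+\vartheta''\psi$. It decays rapidly in $t$, and
\begin{equation}\label{cook}
\Big[e^{-iKt}\vartheta\Phi(t)\Big]_{t_1}^{t_2}=i\int_{t_1}^{t_2}e^{-iKt}Y(t)\,dt .
\end{equation}
To see this, first replace $\vartheta$ by $\vartheta(r)(1-\vartheta(r/L))$. The truncated packet lies in $C_c^\infty$, where $K=K_0$, and the identity follows by differentiation. By (\ref{en}), the additional source has norm $O(L^{-1/2})$ in $L^2(dt;\HH)$. Letting $L\to\infty$ gives (\ref{cook}).

\medskip\noindent{\bf Lemma 5.} {\it If $\Psi\in\HH$ has compact spectral support in $I$, then $e^{iKt}\Psi$ is the wave packet of a unique solution of finite norm.}

\medskip\noindent{\it Proof.} Let $\hat\Psi$ be the distributional Fourier transform of $\Psi(t)$ in $t$. It is supported in $E\in I$ and satisfies $\Box\hat\Psi=0$. For regular $\psi$, (\ref{cook}) and (\ref{mass}) give
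\[
|\la\Box(\vartheta\psi),\hat\Psi\ra|=\Big|\int\la e^{-iKt}Y(t),\Psi\ra_\HH\,dt\Big|\le C\|\Psi\|_\HH\|\psi\|_* .
\]
For a solution $\tilde\psi$ of finite norm, an integration by parts and the conservation of the Wronskian give
\[
\la\Box(\vartheta\psi),\tilde\psi\ra=\big(\la\psi',\tilde\psi\ra_2-\la\psi,\tilde\psi'\ra_2\big)\big|_{r=1}.
\]
This pairing identifies the space of solutions of finite norm with its antidual. Hence there is a $\tilde\psi$ of finite norm such that $\hat\Psi-\tilde\psi$ annihilates every $\Box(\vartheta\psi)$.

Now let $g$ be any test function on $I\times(0,\infty)\times\RR^n$. Solve $\Box w=g$ with $w=0$ for small $r$, and let $\psi$ be the regular solution equal to $w$ for large $r$. By finite propagation speed, $w-\vartheta\psi$ is a test function. Both terms in $g=\Box(\vartheta\psi)+\Box(w-\vartheta\psi)$ are therefore annihilated by $\hat\Psi-\tilde\psi$. So $\hat\Psi=\tilde\psi$.\done

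\noindent{\it Proof of Theorem 1.} As $I$ varies, the states of Lemma 5 are dense in $\HH_+$. On them define ${\cal F}_\pm\Psi=u_\pm$. By (\ref{mass}), ${\cal F}_+$ is isometric, and by construction it intertwines $e^{iKt}$ with $e^{iEt}$.

To see that it is onto, take a regular $\psi$. By (\ref{cook}), the limit $\Psi=\lim_{t\to\infty}e^{-iKt}\vartheta\Phi(t)$ exists (this is Cook's method \cite{rs}), and
\begin{equation}\label{real}
\|e^{iKt}\Psi-\Phi(t)\|_\HH\to0\qquad(t\to\infty).
\end{equation}
The bounded map $\psi\mapsto\Psi$ intertwines $e^{iEt}$ with $e^{iKt}$, so $\Psi$ has compact spectral support in $I$. Applying (\ref{mass}) to the difference of the two packets in (\ref{real}) shows that ${\cal F}_+\Psi$ is the amplitude $u_+$ of $\psi$. These amplitudes are dense, which proves (i).

For the states of Lemma 5, part (ii) is Lemma 4 with the weights $1$ and $\chi_\nabla$. The first marginal is $\|{\cal F}_+\Psi(E)\|^2dE$, which is the energy distribution by (i). The probability measure at time $t$ depends continuously on $\Psi$ in total variation, uniformly in $t$. The result therefore extends to all of $\HH_+$.\done

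\noindent{\it Proof of Theorem 2.} By the same continuity, it suffices to consider the states of Lemma 5. The indicator function of a small ball lies between two weights of the type $\chi_*$. Lemma 4 thus gives $p_+(\theta_*)=|m^{\chi_*}|$. Part (i) follows from Lemma 3(a), and part (ii) from Lemma 3(b) and (\ref{real}).

In (iii), boundedness in probability follows from Theorem 1(ii) if $V\to\infty$, and from Lemmas 3(c) and 4 in the other case. Since $\nabla V\to0$ in probability, every limit of the distribution of $\theta$ is a probability measure on the critical set. If the critical points are non-degenerate, they are isolated and carry the masses $p_+(\theta_*)$. By (i), only the minima contribute.\done

Positivity of the energy does not freeze an ordinary field. For any $\Psi_0\in C_c^\infty$ one has $\|(K-k^2)e^{ikr}\Psi_0\|=O(k)$, so the component of $e^{ikr}\Psi_0$ outside $\HH_+$ is $O(1/k)$. States of $\HH_+$ therefore approximate any initial probability density of $(a,\phi)$. For $V=m^2\phi^2/2$, for example, the field can start near any value, and by Theorem 2 it always relaxes to zero.

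The operator $K$ is unbounded below, as observed in Ref.~\cite{source}. However, $\HH_+$ is invariant under the evolution, and the energy is positive on it. A restriction on the energy is needed in Theorem 1: for $V=0$ there are extensions with bound states at $E<0$ \cite{gt,gm}, and these states do not expand.

\section{Unimodular scalar-tensor gravity}

Consider the Brans-Dicke theory with the condition $Na^3=1$ imposed in the Jordan frame. With the overall sign chosen as in (\ref{lag}),
\begin{equation}
-{\cal L}=6\phi a^4\dot a^2+6a^5\dot a\dot\phi-\omega a^6\frac{\dot\phi^2}\phi .
\end{equation}
In Ref.~\cite{source} the corresponding wave equation was written in terms of the Einstein-frame scale factor and the field, in which it does not separate. It separates in other variables (see Ref.~\cite{bm} for a separation with a Schutz fluid). Put $z=\sqrt\phi\,a^3$. Then
\begin{align*}
-{\cal L}&=\frac23\dot z^2+\frac43z\dot z\frac{\dot\phi}\phi-\Big(\omega+\frac56\Big)z^2\frac{\dot\phi^2}{\phi^2}\\
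&=\frac{2(2\omega+3)}{6\omega+5}\dot z^2-\frac{6\omega+5}6z^2\Big(\frac{\dot\phi}\phi-\frac4{6\omega+5}\frac{\dot z}z\Big)^2 .
\end{align*}
For $\omega>-5/6$, the global coordinates
\begin{equation}\label{bd}
r=\sqrt{\frac{8(2\omega+3)}{6\omega+5}}\;z,\qquad\theta=\frac{(6\omega+5)\ln\phi-4\ln z}{\sqrt{12(2\omega+3)}}
\end{equation}
bring the Lagrangian exactly to the form (\ref{lag}), with $n=1$ and $V=0$. For one field, the ordering in (\ref{schr}) is the Laplace-Beltrami ordering, which is independent of the coordinates. We adopt it here as well. The stationary solutions are then $\sqrt r\,J_{\pm ik}(\sqrt E\,r)e^{ik\theta}$, and both theorems apply.

By Theorem 1(ii), $r/|t|$ converges in distribution to $2\sqrt E$. By Theorem 2(iii), $\theta$ is bounded in probability. Inverting (\ref{bd}), we find for every self-adjoint extension and every state of positive energy
\begin{equation}
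\ln\phi=\frac4{6\omega+5}\ln|t|+O(1),\qquad\ln a=\frac{2\omega+1}{6\omega+5}\ln|t|+O(1),
\end{equation}
where $O(1)$ means bounded in probability as $t\to\pm\infty$. The Brans-Dicke field is never frozen. For $\omega>-1/2$ the scale factor bounces, and its asymptotics are those of the classical solution $a\propto T^{\omega+1/2}$, $\phi\propto T^2$ in cosmic time $T$, known from extended inflation \cite{ls}. For $-5/6<\omega<-1/2$ the scale factor tends to zero in both time directions.

\section{Conclusions}

A bounce between two de Sitter phases is a property of the whole positive-energy sector of flat unimodular quantum cosmology with ordinary scalar fields. It requires neither a vanishing potential, nor a special wave packet, nor a particular boundary condition. The choice of self-adjoint extension enters the asymptotics only through the unitary operator ${\cal F}_+{\cal F}_-^{-1}$.

Ordinary scalar fields have a non-trivial dynamics in this sector. Classical solutions can end at a maximum or a saddle point of the potential, but no normalizable state does so if the point is non-degenerate. Every isolated local minimum, including a false vacuum, is a possible final state. In the Brans-Dicke theory, the frame in which the unimodular condition is imposed matters: the Jordan frame gives a power law with a running gravitational coupling, instead of the de Sitter phase found in the Einstein frame.

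The analysis does not cover states with $E\le0$, spatial curvature, or inhomogeneous perturbations. In particular, it does not decide whether the restriction to positive energy remains stable beyond minisuperspace.

\end{document}
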